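\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\A{\mathbf{A}}
\def\Fl{\mathbb{F}_\ell}
\def\Net{\mathcal{N}}
\def\gx{\mathsf{x}}
\def\gy{\mathsf{y}}
\def\gz{\mathsf{z}}
\def\Reach{\operatorname{REACH}}
\def\Dist{\operatorname{DIST}}
\def\Dlog{\operatorname{DLOG}}

\begin{document}

\begin{frontmatter}
\title{Polymorphisms determine the complexity of reachability in succinct digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite relational structure $\Gamma$ and consider digraphs whose vertices
are tuples and whose edges are specified by constraints over $\Gamma$. We prove
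that deciding whether two given vertices are within a given distance is
solvable in polynomial time, equivalent to computing discrete logarithms,
NP-complete, or PSPACE-complete, and we describe the four cases by
polymorphisms. For Maltsev structures, the first two cases are separated by the
existence of a majority polymorphism.
\end{abstract}

\begin{keyword}
digraph \sep reachability \sep Maltsev polymorphism \sep majority \sep CSP
\sep discrete logarithm
\MSC[2020] 08A70 \sep 05C20 \sep 68Q17
\end{keyword}
\end{frontmatter}

\section{Introduction}

The algebraic approach to the Constraint Satisfaction Problem (CSP) predicts
the behavior of a system of constraints from the polymorphisms of the relations
that it uses. Its best known achievement is the dichotomy theorem of Bulatov
\cite{Bulatov} and Zhuk \cite{Zhuk}.

Constraints are also a standard way to describe a step of a process. If
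$\Gamma$ is a relational structure on a set $A$, then a system of constraints
in $2n$ variables specifies a digraph with the vertex set $A^n$. Whether one
vertex can be reached from another is the basic question of planning and of
symbolic model checking. In general this question is PSPACE-complete (see
\cite{PY}, and \cite{Bylander} for the effect of syntactic restrictions in
planning). It should not be confused with reconfiguration \cite{GKMP}, where
the constraints describe the vertices and an edge changes a single coordinate.

Polymorphisms can severely limit the shape of a digraph. Kazda \cite{Kazda}
showed that repeated factorization turns every Maltsev digraph into a disjoint
union of directed cycles, and deduced that Maltsev digraphs have a majority
polymorphism (see also \cite{CEJN}). This suggests that long walks in a digraph
with enough polymorphisms are governed by a single permutation.

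In this paper we classify the complexity of reachability within a given number
of steps for all finite structures $\Gamma$ (Theorem~\ref{thmMain}). Besides
the familiar near unanimity and edge polymorphisms, the answer involves a
weakening of the Maltsev identities that we call a \emph{merging chain}.
\begin{center}
\begin{tabular}{ll}
Polymorphisms of $\Gamma$ & Complexity\\
\hline
merging chain and near unanimity & polynomial time\\
merging chain, no near unanimity & equivalent to discrete logarithms\\
edge, no merging chain & NP-complete\\
no edge & PSPACE-complete
\end{tabular}
\end{center}
The logarithms are taken in finite fields whose characteristics belong to a
finite set determined by $\Gamma$. If we drop the bound on the number of steps,
only the second line changes: there we place the problem between the decisional
Diffie--Hellman problem and the discrete logarithm.

Our algorithm starts from Kazda's idea. We show that a merging chain lets us
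factorize the digraph to a union of cycles, and that the factorgraph describes
all walks longer than some polynomial in $n$. The factorgraph is the graph of
an automorphism of an exponentially large algebra, and we compute its orbits
along a chain of invariant congruences. The hardness proofs use the pentagons
of Bova, Chen and Valeriote \cite{BCV} and the Chinese remainder encodings of
Stockmeyer and Meyer \cite{SM} and of G\"oller and Lohrey \cite{GL}.

Examples and a comparison with the CSP are in Section~\ref{secCSP}.

\section{Preliminaries}

We assume the basic notions of universal algebra, as presented in
\cite{Burris}. The deeper results that we need are stated in this section.

From now on, $\Gamma$ is a structure with finitely many relations on a finite
set $A$, where $|A|\geq 2$. Adding all one-element unary relations to $\Gamma$
gives the structure $\Gamma_c$. A \emph{formula} is a primitive positive
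formula over $\Gamma_c$, that is, one built from the relations of $\Gamma_c$ and
equality by conjunction and existential quantification. A \emph{polymorphism}
is an operation on $A$ that preserves all relations. Let $\A$ be the algebra of
all polymorphisms of $\Gamma_c$; these are the idempotent polymorphisms of
$\Gamma$. Because $\A$ is idempotent, congruence classes are subalgebras
throughout the variety generated by $\A$.

A \emph{subpower} is a subuniverse of some $\A^n$. The subpowers are exactly
the relations definable by formulas \cite{Geiger}. We identify a tuple of
tuples with its concatenation, so a compatible relation on a subpower is again
a subpower. The free algebra on $k$ generators in the variety generated by $\A$
is a subpower, namely the set of $k$-ary operations of $\A$.

Walks are always directed and may have length zero. If $R$ is the edge relation
of a digraph, then $R^k$ is the set of pairs joined by a walk of length $k$.

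\begin{definition}
The input of $\Reach(\Gamma)$ is a formula defining a relation
$R\subseteq A^n\times A^n$, together with two tuples $s,t\in A^n$. The question
is whether $(s,t)\in R^k$ for some $k\geq 0$. In the problem $\Dist(\Gamma)$ we
are also given a number $K$ in binary, and we require $k\leq K$.
\end{definition}

Taking $K=|A|^n$ reduces $\Reach(\Gamma)$ to $\Dist(\Gamma)$. Both problems are
in PSPACE by Savitch's theorem, since a walk can be guessed one vertex at a
time.

\begin{definition}
Let $\Pi$ be a finite set of primes. In the problem $\Dlog_\Pi$ we are given a
finite field $\Fl[X]/(h)$ with $\ell\in\Pi$ and two of its nonzero elements
$a,b$. We have to find the least $k\geq 0$ with $a^k=b$, or report that there
is none.
\end{definition}

\begin{definition}
An operation $p$ is \emph{Maltsev} if $p(x,y,y)=x$ and $p(x,x,y)=y$. An
operation of arity at least three is a \emph{near unanimity} operation if it
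returns $y$ whenever all but at most one of its arguments equal $y$; the
ternary ones are called \emph{majority} operations. An \emph{edge} operation is
an operation $e$ of arity at least three such that
\[
e(x,x,y,y,\dots,y)=e(x,y,x,y,\dots,y)=y
\]
and $e(y,\dots,y,x,y,\dots,y)=y$ whenever the single $x$ is not in one of the
first three places.
\end{definition}

\begin{definition}
A \emph{merging chain} of $\Gamma$ is a sequence of quaternary polymorphisms
$w_1,\dots,w_m$ for which there are binary operations $g_0,\dots,g_m$ such that
for all $x,y,z\in A$ and $1\leq i\leq m$ we have
\begin{align*}
g_0(x,y)&=x, & w_i(z,z,x,y)&=g_{i-1}(x,y),\\
g_m(x,y)&=y, & w_i(x,y,x,y)&=g_i(x,y).
\end{align*}
\end{definition}

Setting $x=y=z$ shows that all these operations are idempotent, so they belong
to $\A$. A Maltsev polymorphism $p$ gives the merging chain
$w_1(u,v,x,y)=p(x,u,v)$ of length one.

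\begin{definition}
An algebra is \emph{affine} if it carries an abelian group structure such that
$x-y+z$ is a term operation that commutes with all operations. An \emph{affine
divisor} of $\A$ is an affine quotient of a subalgebra of $\A$ that has at
least two elements. Let $\Pi(\Gamma)$ be the set of primes that divide the size
of some affine divisor of $\A$.
\end{definition}

We will rely on three groups of known results. The first one lets us compute
with exponentially large relations.

\begin{proposition}[\cite{BIMMVW,IMMVW}]\label{propFew}
Assume that $\Gamma$ has an edge polymorphism.
\begin{enumerate}
\item There is an increasing polynomial $\lambda$ such that every chain of
distinct subuniverses of $\A^n$ has at most $\lambda(n)$ members.
\item Every subuniverse of $\A^n$ has a generating set of size polynomial in
$n$, called a \emph{compact representation}, with the following property. Given
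a primitive positive formula whose atoms are relations of $\Gamma_c$ or
compactly represented subpowers, we can compute a compact representation of the
relation that it defines in polynomial time.
\item If $\A$ generates a congruence distributive variety, then $\Gamma$ has a
near unanimity polymorphism.
\end{enumerate}
\end{proposition}

The procedure in \cite{IMMVW} updates a compact representation when one
constraint is added. To obtain (2) in the form above, start with a power of $A$
indexed by the variables, free variables first. For each atom, take the product
with its relation and add the appropriate equality constraints. (The product of
two compact representations is a representation of the product, and discarding
superfluous tuples makes it compact.) Finally, truncate all tuples to the free
variables.

Part (2) also lets us pick an element of a subpower and test membership, hence
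inclusion and equality. Moreover, by repeated squaring we can compute $R^k$ for
$k$ given in binary.

The second group concerns congruence modularity. Let $\Sigma$ be a set of
identities that makes all its operation symbols idempotent. For each identity
$h(z_1,\dots,z_k)=x$ in $\Sigma$, where $z_1,\dots,z_k$ are variables, and for
each $j$ such that $z_j$ is not $x$, add the identity saying that $h$ does not
depend on its $j$-th argument. Call the resulting set $\Sigma'$.

\begin{proposition}\label{propModular}
\leavevmode
\begin{enumerate}
\item \textup{(Dent, Kearnes and Szendrei \cite{DKS})} If $\Sigma'$ implies
$x=y$, then every variety with terms satisfying $\Sigma$ is congruence modular.
\item \textup{(Barto \cite{Barto})} If $\A$ generates a congruence modular
variety, then $\Gamma$ has an edge polymorphism.
\end{enumerate}
\end{proposition}

The third group is the basic theory of the commutator. We write
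$\delta\prec\gamma$ if the congruence $\gamma$ covers $\delta$. For
$\delta\leq\gamma$, we call $\gamma/\delta$ \emph{abelian} if
$[\gamma,\gamma]\leq\delta$.

\begin{proposition}[\cite{FM}]\label{propComm}
Every congruence modular variety has a ternary term $d$ with $d(x,y,y)=x$ such
that the following holds for each finite algebra $B$ in the variety.
\begin{enumerate}
\item The commutator of congruences is monotone and commutative, distributes
over joins, and satisfies $[\alpha,\beta]\leq\alpha\wedge\beta$. Whether
$\gamma/\delta$ is abelian depends only on the algebra $B/\delta$ and its
congruence $\gamma/\delta$.
\item If $\gamma/\delta$ is abelian, then every class of $\gamma/\delta$ is an
abelian group, with an arbitrarily chosen zero, in which $d(x,y,z)=x-y+z$. The
operations of $B/\delta$, restricted to products of such classes, commute with
$d$.
\item If in addition $\delta\prec\gamma$, then there is a prime $\ell$ such
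that all these groups are vector spaces over $\Fl$.
\end{enumerate}
\end{proposition}

Part (3) follows from (2). If $\ell$ divides the size of some class, then the
pairs $(u,v)\in\gamma$ with $\ell(u-v)=0$ modulo $\delta$ form a congruence
strictly above $\delta$, which must be $\gamma$.

\section{Merging chains reduce reachability to discrete logarithms}

Let us first relate merging chains to two classical conditions.

\begin{observation}\label{obsHM}
Given a merging chain, put $p_i(x,u,y)=w_i(u,y,x,y)$. Then
\[
p_i(x,y,y)=g_{i-1}(x,y)\qquad\text{and}\qquad p_i(x,x,y)=g_i(x,y).
\]
Consequently, the join of two congruences $\alpha,\beta$ of a subpower is the
product $\alpha\circ\beta\circ\alpha\circ\cdots$ with $m+1$ factors.
\end{observation}
\begin{proof}
The identities follow by substitution. They say that $p_1,\dots,p_m$ are
Hagemann--Mitschke terms, which implies the second statement \cite{HM}.
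\end{proof}

Let $F$ be the free algebra on the generators $\gx,\gy$. Let $E\leq F^3$ be
generated by
\[
(\gx,\gx,\gx),\ (\gx,\gy,\gy),\ (\gy,\gx,\gx),\ (\gy,\gy,\gy),\
(\gy,\gx,\gy),\ (\gy,\gy,\gx).
\]
The relation $\{(u,v):(\gx,u,v)\in E\}$ is reflexive on $F$ and symmetric.
Denote its transitive closure by $\sim$.

\begin{lemma}\label{lemSwitch}
If $\Gamma$ has a merging chain, then $\gx\sim\gy$. If $\gx\sim\gy$, then $\A$
generates a congruence modular variety and $\Gamma$ has an edge polymorphism.
\end{lemma}
\begin{proof}
Applying $w_i$ to $(\gy,\gx,\gx)$, $(\gy,\gx,\gy)$, $(\gx,\gx,\gx)$,
$(\gx,\gy,\gy)$ gives $(\gx,g_{i-1}(\gx,\gy),g_i(\gx,\gy))\in E$. This proves
the first claim.

If $\gx\sim\gy$, then $\A$ has operations $h_1,\dots,h_r$ such that
\begin{align*}
h_i(x,x,y,y,y,y)&=x &&(1\leq i\leq r),\\
h_i(x,y,x,y,y,x)&=h_{i+1}(x,y,x,y,x,y) &&(1\leq i<r),\\
h_1(x,y,x,y,x,y)&=x,\\
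h_r(x,y,x,y,y,x)&=y.
\end{align*}
Call this set of identities $\Sigma$. By the first line, $\Sigma'$ makes each
$h_i$ independent of its last four arguments. The other lines then give $x=y$,
and Proposition~\ref{propModular} applies.
\end{proof}

For the rest of this section, assume that $\Gamma$ has a merging chain of length
$m$. Then Propositions~\ref{propFew} and~\ref{propComm} are available. Fix an
input $R\leq\A^n\times\A^n$ with $s,t\in A^n$, and put $N=\lambda(2n)$.

The sets of vertices at which a walk of length $j$ starts, for $j=0,1,\dots$,
form a descending sequence of subpowers. Each member determines the next one,
so the sequence is constant from $j=N$ on. The same holds for the ends of walks.
Let $B$ be the subpower of all vertices that are both the start and the end of
a walk of length $N$. Then $B$ consists exactly of the vertices that lie on
walks infinite in both directions. Hence the digraph on $B$ with the edge set
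$H=R\cap B^2$ has no sources or sinks, and a walk between two vertices of $B$
stays in $B$. If $B$ is empty, then there is no walk of length $2N$. We assume
in the following lemmas that $B$ is nonempty.

The next lemma is our counterpart of Kazda's factorization of a Maltsev digraph
to a union of cycles.

\begin{lemma}\label{lemCycles}
Every edge of $H$ lies on a cycle. The relation
\[
\theta=\{(x,y):\exists z\ (x,z),(y,z)\in H^N\}
\]
is a congruence of $B$, and $H/\theta$ is the graph of an automorphism $\pi$ of
$B/\theta$. For $k\geq mN$ we have $(x,y)\in H^k$ iff
$\pi^k(x/\theta)=y/\theta$.
\end{lemma}
\begin{proof}
Any edge of $H$ lies on a walk from a vertex $u$ on a cycle to a vertex $v$ on a
cycle. Prolonging the walk along the second cycle, we may assume that its length
$M$ is a multiple of the lengths of both cycles. Then
$(v,v),(u,v),(u,u)\in H^M$. Applying $p_i$, we get
$(g_{i-1}(v,u),g_i(v,u))\in H^M$ for all $i$. Thus there is a walk from $v$ back
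to $u$, and our edge lies on a cycle.

It follows that $H$ is a disjoint union of strongly connected digraphs. Recall
that the vertices of a strongly connected digraph with at least one edge split
into cyclically ordered classes, such that every edge goes from a class to the
next one. For all large $k$, the walks of length $k$ from a vertex reach the
whole class that lies $k$ steps ahead. Let $\theta_\infty$ be the partition of
$B$ into these classes, and let $\pi$ be the permutation of the classes induced
by $H$.

Let $\theta_j$ consist of the pairs $(x,y)$ such that $(x,z),(y,z)\in H^j$ for
some $z$. The relations $\theta_j$ form an ascending sequence of subuniverses of
$\A^{2n}$ whose union is $\theta_\infty$. Each of them determines the next one,
so $\theta=\theta_N=\theta_\infty$. In particular, $\theta$ is a congruence. The
graph of $\pi$ is the image of the subpower $H$, so $\pi$ is an automorphism.

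Clearly $(x,y)\in H^k$ implies $\pi^k(x/\theta)=y/\theta$. For the converse, let
$k\geq mN$ and take any walk in $H$ of length $k$ that ends in $y$. For
$0\leq i\leq m$, let $a_i$ be its vertex after $iN$ steps. Put $b_0=x$, so that
$b_0\mathrel\theta a_0$. Given $b_{i-1}\mathrel\theta a_{i-1}$, the definition
of $\theta$ provides a vertex $b_i$ such that
\[
(b_{i-1},b_i),\ (a_{i-1},b_i),\ (a_{i-1},a_i)\in H^N.
\]
The last two pairs show that $b_i\mathrel\theta a_i$, so the construction can
continue. Applying $p_i$ to the three pairs gives
\[
\bigl(g_{i-1}(b_{i-1},a_{i-1}),\ g_i(b_i,a_i)\bigr)\in H^N.
\]
Together these pairs form a walk of length $mN$ from $g_0(b_0,a_0)=x$ to
$g_m(b_m,a_m)=a_m$. From $a_m$ we follow the original walk to $y$.
\end{proof}

The proof above needs only the operations $p_i$ and the bound on chains. The
full strength of a merging chain is used to control how a walk enters and
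leaves $B$. Put
\[
S=\{x\in B:(s,x)\in R^N\},\qquad T=\{y\in B:(y,t)\in R^N\}.
\]

\begin{lemma}\label{lemLong}
If $S$ or $T$ is empty, then there is no walk of length at least $2N$ from $s$
to $t$. Otherwise, choose any $x\in S$ and $y\in T$. For all $k\geq(m+2)N$ we
have $(s,t)\in R^k$ iff $\pi^{k-2N}(x/\theta)=y/\theta$.
\end{lemma}
\begin{proof}
Deleting the first and the last $N$ edges of a walk shows that, for $k\geq 2N$,
we have $(s,t)\in R^k$ iff $H^{k-2N}$ meets $S\times T$. By
Lemma~\ref{lemCycles}, it remains to prove that each of $S$ and $T$ lies in one
class of $\theta$.

Let $u,v\in S$, and let $M\geq N$ be a multiple of the lengths of all cycles.
Go $M-N$ steps along a cycle through $u$ and along a cycle through $v$, arriving
at $u'$ and $v'$. Then
\[
(s,u'),\ (s,v'),\ (u',u'),\ (v',v')\in R^M.
\]
Applying $w_i$ gives $(g_{i-1}(u',v'),g_i(u',v'))\in R^M$, and hence
$(u',v')\in H^{mM}$. Since $\pi^M$ fixes $u'/\theta$, we get
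$u'\mathrel\theta v'$. As $\pi$ is injective, $u\mathrel\theta v$. Reversing all
edges leaves the cyclic classes unchanged, so the same argument works for $T$.
\end{proof}

We now need to compute orbits of $\pi$. These can be exponentially long, and
$B/\theta$ does not come with coordinates. We will use the following
description of covers in the congruence lattice of $B$. Let $\eta_i$ be the
kernel of the projection of $B$ to the $i$-th coordinate, and let $c$ be the
number of equivalence relations on $A$.

\begin{lemma}\label{lemCovers}
Given congruences $\varepsilon<\gamma$ of $B$, we can find in polynomial time a
congruence $\delta$ with $\varepsilon\leq\delta\prec\gamma$. Moreover, for any
congruence $\gamma$ of $B$:
\begin{enumerate}
\item If $\delta\prec\gamma$, then every class of $\gamma/\delta$ has at most
$|A|$ elements.
\item If $\delta\prec\gamma$ and $\gamma/\delta$ is abelian, then the prime from
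Proposition~\ref{propComm}(3) lies in $\Pi(\Gamma)$.
\item There are at most $cn$ congruences $\delta\prec\gamma$ for which
$\gamma/\delta$ is not abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i$, take a maximal chain of congruences of the $i$-th projection of
$B$ and pull it back to a chain from $B^2$ down to $\eta_i$. Intersect the
members of these chains one after another. We obtain a descending sequence
$\zeta_0=B^2,\zeta_1,\dots$ with at most $n|A|$ steps that ends with the
equality relation. Each step has the form $\zeta_j=\zeta_{j-1}\wedge\alpha$,
where $\eta_i\leq\alpha\prec\beta$ and $\zeta_{j-1}\leq\beta$ for some $i$,
$\alpha$ and $\beta$.

The congruences $(\gamma\wedge\zeta_j)\vee\varepsilon$ descend from $\gamma$ to
$\varepsilon$, and we can compute them by Observation~\ref{obsHM} and
Proposition~\ref{propFew}. Let $\delta=(\gamma\wedge\zeta_j)\vee\varepsilon$ be
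the first one different from $\gamma$. Take $i,\alpha,\beta$ for this step and
put $\rho=\gamma\wedge\zeta_{j-1}$. Then $\rho\vee\delta=\gamma$ and
$\rho\wedge\alpha\leq\delta$. Therefore $\rho\not\leq\alpha$, so
$\rho\vee\alpha=\beta$, and modularity gives $\rho\wedge\alpha\prec\rho$. Since
$\rho\not\leq\delta$, it follows that $\rho\wedge\delta=\rho\wedge\alpha$. Using
modularity once more, we get $\delta\prec\gamma$.

Now let $\delta\prec\gamma$ be any cover with $\gamma/\delta$ abelian. The
construction above, with $\varepsilon=\delta$, gives $\rho$ and $i$ such that
$\rho\vee\delta=\gamma$ and $\rho\wedge\eta_i\leq\delta$. If
$u\mathrel\delta v\mathrel\rho z$, then
\[
u=d(u,v,v)\mathrel\rho d(u,v,z)\mathrel\delta d(v,v,z)\mathrel\delta z.
\]
So $\rho$ and $\delta$ permute and $\gamma=\rho\circ\delta$. For every $y\in B$,
the subalgebra $y/\rho$ thus maps onto the class $(y/\gamma)/\delta$. Since
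$\rho\wedge\eta_i\leq\delta$, this map factors through the $i$-th projection.
Hence every class of $\gamma/\delta$ with more than one element is an affine
divisor of $\A$. This proves (2) and the abelian case of (1).

Finally, let $\delta\prec\gamma$ with $\gamma/\delta$ not abelian. Let $\kappa$
be the largest congruence with $[\kappa,\gamma]\leq\delta$. We have
$\delta\leq\kappa$ and $\gamma\not\leq\kappa$, so $\delta=\gamma\wedge\kappa$.
We claim that $\eta_i\leq\kappa$ for some $i$. Otherwise
$\gamma=\delta\vee[\eta_i,\gamma]$ for all $i$. Whenever
$\gamma\leq\delta\vee\psi$, we then get
\[
\gamma\leq\delta\vee[\eta_i,\delta]\vee[\eta_i,\psi]
\leq\delta\vee(\eta_i\wedge\psi).
\]
Starting from $\psi=B^2$, induction gives
$\gamma\leq\delta\vee(\eta_1\wedge\dots\wedge\eta_n)=\delta$, which is false.
Thus $\kappa$ comes from an equivalence on one coordinate. There are at most
$cn$ such congruences and each has at most $|A|$ classes, which proves (3) and
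the rest of (1).
\end{proof}

By a \emph{progression} we mean the empty set or a set $\{a+jb:j\geq0\}$ with
$0\leq a<b$, given by $a$ and $b$ in binary. The exponents $k\geq0$ for which
the $k$-th power of a permutation of a finite set maps one given point to
another form a progression. If it is nonempty, then $b$ is the length of the
orbit.

\begin{lemma}\label{lemOrbit}
Given $x,y\in B$, we can compute the progression
$\{k\geq0:\pi^k(x/\theta)=y/\theta\}$ in polynomial time with an oracle for
$\Dlog_{\Pi(\Gamma)}$. If $\Pi(\Gamma)$ is empty, the oracle is never called.
\end{lemma}
\begin{proof}
The automorphism $\pi$ permutes the congruences of $B$ that contain $\theta$.
We can compute this action, since
\[
\pi(\gamma)=\{(u',v'):\exists u,v\ \ (u,v)\in\gamma,\ (u,u')\in H,\
(v,v')\in H\}.
\]
Using $H^k$, we can also find a representative of $\pi^k(u/\theta)$ for any
$u\in B$ and any $k$ given in binary.

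If $\gamma\geq\theta$ and $\pi(\gamma)=\gamma$, then $\pi$ acts on $B/\gamma$.
Let $P(\gamma)$ be the progression $\{k\geq0:\pi^k(x/\gamma)=y/\gamma\}$. We
start with $\gamma=B^2$, for which every $k$ qualifies. Given an invariant
$\gamma>\theta$ and $P(\gamma)$, we will find an invariant $\gamma'$ with
$\theta\leq\gamma'<\gamma$, together with $P(\gamma')$. After at most $N$ such
rounds we reach $\theta$. All periods are at most $|A|^n$, so the numbers
involved have polynomially many digits. If $P(\gamma)$ is empty, then so is
$P(\theta)$ and we stop. Assume therefore that $P(\gamma)=\{a+jb:j\geq0\}$.

Find $\delta_0$ with $\theta\leq\delta_0\prec\gamma$ and put
$\delta_i=\pi^i(\delta_0)$, so that $\delta_i\prec\gamma$ for all $i$. The meets
$\gamma_r=\delta_0\wedge\dots\wedge\delta_{r-1}$ satisfy
$\gamma_{r+1}=\delta_0\wedge\pi(\gamma_r)$, so they are constant from $r=N$ on.
Hence $\gamma'=\gamma_N$ is the meet of all the $\delta_i$, and it is invariant.
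Put
\[
V=(y/\gamma)/\gamma',\qquad V_i=(y/\gamma)/\delta_i.
\]
Then $V$ embeds into $V_0\times\dots\times V_{N-1}$, and $|V_i|\leq|A|$ by
Lemma~\ref{lemCovers}. The map $\sigma=\pi^b$ fixes the class $y/\gamma$, so it
induces an automorphism of $V$. The elements $u=\pi^a(x/\gamma')$ and
$v=y/\gamma'$ lie in $V$, and
\[
P(\gamma')=\{a+jb:j\in J\},\qquad\text{where}\quad
J=\{j\geq0:\sigma^j(u)=v\}.
\]
It remains to compute the progression $J$.

\emph{Case 1: $\delta_r=\delta_0$ for some $1\leq r\leq cn$.} Then $\sigma^r$
fixes every $\delta_i$, so it permutes each set $V_i$. Hence
$\sigma^{r\cdot|A|!}$ is the identity on $V$. Testing all $j<2r\cdot|A|!$, we
either find the first two members of $J$ or learn that $J$ is empty.

\emph{Case 2: the congruences $\delta_0,\dots,\delta_{cn}$ are distinct.} By
Lemma~\ref{lemCovers}, some $\gamma/\delta_i$ is abelian, with a prime
$\ell\in\Pi(\Gamma)$. For each $i$, the map $\pi$ induces an isomorphism
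$B/\delta_i\to B/\delta_{i+1}$ that takes $\gamma/\delta_i$ to
$\gamma/\delta_{i+1}$. So all the $\gamma/\delta_i$ are abelian with the same
prime, and $\gamma/\gamma'$ is abelian. Choose the class of $y$ as zero. Then
$V$ is a vector subspace of $V_0\times\dots\times V_{N-1}$ over $\Fl$, of
dimension at most $N|A|$. Since $\sigma$ preserves $d$, it is an affine
bijection of $V$. Let $\hat\sigma$ be the invertible linear map of $\Fl\times V$
such that $\hat\sigma(1,z)=(1,\sigma(z))$.

Compute representatives of $u_j=\sigma^j(u)$ for $0\leq j\leq N|A|+1$. For each
$i<N$, close the images of these elements and of $v$ in $V_i$ under $d$. This
produces at most $|A|$ elements, which we compare using $\delta_i$, so we can
choose a basis for their span. In this way we obtain coordinates for the vectors
$(1,u_j)$ and $(1,v)$.

The first linear dependence among the vectors $(1,u_j)$ gives the monic
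polynomial $f$ of least degree with $f(\hat\sigma)(1,u)=0$. We have $f(0)\neq0$
because $\hat\sigma$ is invertible. If $(1,v)$ is not in the span of the vectors
$(1,u_j)$, then $J$ is empty. Otherwise we find a polynomial $g$ with
$(1,v)=g(\hat\sigma)(1,u)$, and then
\[
J=\{j\geq0:X^j\equiv g\pmod f\}.
\]

We solve this congruence in the usual way (compare \cite{MW}). Factor $f$, which
takes deterministic polynomial time for fixed $\ell$ \cite{Berlekamp}. If an
irreducible factor $h$ of $f$ divides $g$, then $J$ is empty. Otherwise ask the
oracle for the logarithms of $g$ and $X^{-1}$ to the base $X$ in $\Fl[X]/(h)$.
The second answer is the order of $X$ minus one, so we learn the progression of
solutions modulo $h$. Intersect these progressions using Euclid's algorithm. If
the intersection is empty, so is $J$. Otherwise it is $\{a'+jb':j\geq0\}$, and
every irreducible factor of $f$ divides $X^{b'}-1$. Let $\ell^e$ be the least
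power of $\ell$ that is at least $\deg f$. Then $f$ divides
$(X^{b'}-1)^{\ell^e}=X^{b'\ell^e}-1$. Testing the first $2\ell^e$ members of the
intersection therefore determines $J$.
\end{proof}

\begin{theorem}\label{thmAlgorithm}
If $\Gamma$ has a merging chain, then $\Dist(\Gamma)$ is solvable in polynomial
time with an oracle for $\Dlog_{\Pi(\Gamma)}$. If moreover $\Pi(\Gamma)$ is
empty, no oracle is needed.
\end{theorem}
\begin{proof}
Test whether $(s,t)\in R^k$ for each $k<(m+2)N$. If there is no such $k$,
compute $B$, $H$, $\theta$, $S$ and $T$ by Proposition~\ref{propFew}. If one of
$B$, $S$, $T$ is empty, then there is no walk from $s$ to $t$. Otherwise
Lemmas~\ref{lemLong} and~\ref{lemOrbit} give the least $k\geq(m+2)N$ with
$(s,t)\in R^k$, if there is one. In every case we know the distance from $s$ to
$t$ and can compare it with $K$.
\end{proof}

\section{Hardness and the classification}

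Our first lower bound shows that the oracle in Theorem~\ref{thmAlgorithm} is
the right one.

\begin{lemma}\label{lemDlog}
The problem $\Dlog_{\Pi(\Gamma)}$ is solvable in polynomial time with an oracle
for $\Dist(\Gamma)$. The decisional Diffie--Hellman problem in finite fields of
characteristic $\ell\in\Pi(\Gamma)$ reduces to $\Reach(\Gamma)$.
\end{lemma}
\begin{proof}
Let $C/\alpha$ be an affine divisor with an element $e$ of order $\ell$. By
idempotence, the relations $\{x\in C:x/\alpha=0\}$ and
$\{(x,y,z)\in C^3:x/\alpha+y/\alpha=z/\alpha\}$ are subpowers, so they are
defined by fixed formulas.

Identify the given field with $\Fl^n$. Let $(c_{ij})$ be the matrix of
multiplication by $a$, with entries in $\{0,\dots,\ell-1\}$. There is a formula
of polynomial size saying that all $x_i,y_i$ lie in $C$ and that
$y_i/\alpha=\sum_jc_{ij}(x_j/\alpha)$ for all $i$. Fix representatives in $C$ of
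$0,e,\dots,(\ell-1)e$, and use them to encode field elements as tuples. There is
a walk of length $k$ from the code of $1$ to the code of $b$ iff $a^k=b$. Binary
search on $K$ finds the least such $k$.

Running two such digraphs side by side, one instance of $\Reach(\Gamma)$ decides
whether there is a $k$ with $a^k=b$ and $(a')^k=b'$. For $a'=a^i$ and $b=a^j$,
this asks whether $b'=a^{ij}$, which is the decisional Diffie--Hellman problem.
\end{proof}

In the next two proofs the variables range over a fixed free algebra. Each of
them stands for a block of variables over $A$, and each compatible relation that
we use stands for a fixed formula. Primed variables describe the head of an
edge. We write $q_1,q_2,\dots$ for the sequence of primes.

\begin{lemma}\label{lemNP}
If $\Gamma$ has no merging chain, then $\Reach(\Gamma)$ is NP-hard.
\end{lemma}
\begin{proof}
On the free algebra with the generators $\gx,\gy,\gz$, consider the compatible
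relation $\rho$ generated by $(\gz,\gx)$, $(\gz,\gy)$, $(\gx,\gx)$ and
$(\gy,\gy)$. Its members are the pairs
$(w(\gz,\gz,\gx,\gy),w(\gx,\gy,\gx,\gy))$, where $w$ is an operation of $\A$. A
walk from $\gx$ to $\gy$ in $\rho$ would be a merging chain, so there is none.
On the other hand, $\rho$ has walks of every positive length from $\gx$ to
$\gx$, from $\gz$ to $\gx$, and from $\gz$ to $\gy$.

We reduce from 3-SAT. As in \cite{SM}, a positive integer $k$ encodes the
assignment in which the $i$-th variable is true iff $q_i$ divides $k$. Every
assignment has a code. Consider a clause, and let $q$ be the product of the
primes belonging to its variables. Then $q$ is polynomially bounded, and whether
$k$ satisfies the clause depends only on $k$ modulo $q$.

For this clause, introduce new variables $u_j$ for $j\in\mathbb Z_q$ and the
constraints $\rho(u_j,u'_{j+1})$. In $s$, let $u_0=\gx$ and $u_j=\gz$ for
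$j\neq0$. In $t$, let $u_j=\gx$ if the residue $j$ satisfies the clause, and let
$u_j=\gy$ otherwise.

We have $s\neq t$. A walk of length $k\geq1$ from $s$ to $t$ amounts to
independent walks in $\rho$, one for each variable, from the value of $u_j$ in
$s$ to the value of $u_{j+k}$ in $t$. For $j\neq0$ such a walk always exists.
For $j=0$ it exists iff $k$ satisfies the clause. Hence $t$ is reachable from
$s$ iff the instance is satisfiable.
\end{proof}

When $\gx\not\sim\gy$, the relation $E$ from Lemma~\ref{lemSwitch} acts as a
switch operated by its first coordinate. It is a form of the pentagons used in
\cite{BCV}. We will operate the switches by a clock kept in Chinese remainder
representation, an idea taken from \cite{GL}.

\begin{lemma}\label{lemPSPACE}
If $\Gamma$ has no edge polymorphism, then $\Reach(\Gamma)$ is PSPACE-hard.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemSwitch} we have $\gx\not\sim\gy$. Given a quantified Boolean
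sentence $Q_1v_1\dots Q_nv_n\,\psi$, we will construct an instance in which $t$
is reachable from $s$ iff the sentence is false.

\emph{The network.} Let $\Net$ be the following undirected graph. It has
vertices $L_u,M_u,R_u$ for each binary word $u$ of length at most $n$. If
$|u|=n$, join $L_u$ to $R_u$ iff $\psi(u)$ is true. If $|u|<n$, add the edges
\begin{align*}
&L_uL_{u0},\ L_uL_{u1},\ R_{u0}R_u,\ R_{u1}R_u
&&\text{if }Q_{|u|+1}=\exists,\\
&L_uL_{u0},\ R_{u0}M_u,\ M_uL_{u1},\ R_{u1}R_u
&&\text{if }Q_{|u|+1}=\forall.
\end{align*}
These are parallel and series compositions. By induction, the two terminals
$L_u,R_u$ of the empty word $u$ are connected iff the sentence is true.

Next we spread $\Net$ over time. Take $3(n+1)$ symbols $L^i,M^i,R^i$ for
$0\leq i\leq n$, and call them \emph{wires}. For $1\leq j\leq2^n$, regard the
pair $(L^i,j)$ as a copy of $L_u$, where $u$ consists of the first $i$ digits of
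the $n$-digit binary expansion of $j-1$. Do the same for $M^i$ and $R^i$. Let
$\Net'$ be the graph on all these pairs with two kinds of edges. We join
$(W,j)$ to $(W,j+1)$ if they are copies of the same vertex, and we join $(U,j)$
to $(W,j)$ if they are copies of adjacent vertices. The copies of a vertex form
a path, and the ends of each edge of $\Net$ have copies at a common time. Hence
the sentence is true iff $(L^0,1)$ and $(R^0,1)$ are connected in $\Net'$.

\emph{The clock.} Put $K=2^n+1$ and $q=q_1\cdots q_{n+2}$, so that $q>K$. For
wires $U,W$ and $\epsilon\in\{0,1\}$, consider the following condition on an
integer $j$: with $\bar\jmath=j\bmod q$, the pairs $(U,\bar\jmath)$ and
$(W,\bar\jmath+\epsilon)$ are adjacent vertices of $\Net'$. We claim that in
polynomial time we can write this condition as a Boolean expression
$\Psi_{U,W,\epsilon}$ built by $\wedge$ and $\vee$ from atoms of the form
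``$j\equiv a\pmod{q_i}$''.

Indeed, the condition has a Boolean expression of polynomial size in the binary
digits of $\bar\jmath$. By the Chinese remainder theorem, $\bar\jmath$ is
obtained by adding $n+2$ numbers below $q$, each looked up in a precomputed
table from one residue of $j$, and then subtracting one of $n+2$ multiples of
$q$. Iterated addition and comparison have circuits of logarithmic depth, so the
digits of $\bar\jmath$ have expressions of polynomial size in the atoms (see
also \cite{BCH}). Finally, move all negations to the atoms, and replace a
negated atom by the disjunction over the other residues. The constants true and
false can be expressed using the two residues modulo $2$.

\emph{The instance.} We use one variable for each wire, and a clock variable
$z_{i,a}$ for each $i\leq n+2$ and $a\in\mathbb Z_{q_i}$. The clock
\emph{shows $j$} if $z_{i,a}=\gx$ whenever $j\equiv a\pmod{q_i}$, and
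$z_{i,a}=\gy$ otherwise. To each expression $\Psi$ assign a formula
$C_\Psi(U,W)$ as follows. For the atom ``$j\equiv a\pmod{q_i}$'' take
$E(z_{i,a},U,W)$, and let
\begin{align*}
C_{\Psi\wedge\Phi}(U,W)&=\exists Z\ \ C_\Psi(U,Z)\wedge C_\Phi(Z,W),\\
C_{\Psi\vee\Phi}(U,W)&=C_\Psi(U,W)\wedge C_\Phi(U,W).
\end{align*}
If the clock shows $j$, then induction on $\Psi$ gives:
\begin{enumerate}
\item[(a)] If $\Psi$ is true at $j$ and $C_\Psi(U,W)$ holds, then $U\sim W$.
\item[(b)] If $U,W\in\{\gx,\gy\}$, and either $U=W$ or $\Psi$ is false at $j$,
then $C_\Psi(U,W)$ holds.
\end{enumerate}
For (b) and a false conjunction $\Psi\wedge\Phi$, choose $Z=W$ if $\Psi$ is
false and $Z=U$ otherwise.

The edge relation is the conjunction of the equalities $z'_{i,a+1}=z_{i,a}$, the
conditions $L^0=\gx$ and $R^0=\gy$, and the formulas
\[
C_{\Psi_{U,W,0}}(U,W)\qquad\text{and}\qquad C_{\Psi_{U,W,1}}(U,W')
\]
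for all wires $U,W$. In $s$ the clock shows $0$, and in $t$ it shows $K$. In
both of them, $R^0=\gy$ and all the other wires have the value $\gx$.

After $j$ steps of any walk from $s$, the clock shows $j$. So the length of a
walk from $s$ to $t$ is congruent to $K$ modulo $q$, and is therefore at least
$K$. Label $(W,j)$ by the value of $W$ after $j$ steps of such a walk. By (a),
adjacent vertices of $\Net'$ have $\sim$-equivalent labels. The labels of
$(L^0,1)$ and $(R^0,1)$ are $\gx$ and $\gy$, so these two vertices are not
connected and the sentence is false.

Conversely, let the sentence be false. Label the component of $(R^0,1)$ by $\gy$
and the rest of $\Net'$ by $\gx$. Use the labels as the values of the wires at
the times $1,\dots,2^n$. By (b), this gives a walk of length $K$ from $s$ to
$t$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thmMain}
For every finite structure $\Gamma$ with finitely many relations, exactly one of
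the following holds.
\begin{enumerate}
\item $\Gamma$ has a merging chain and a near unanimity polymorphism. Then
$\Reach(\Gamma)$ and $\Dist(\Gamma)$ are solvable in polynomial time.
\item $\Gamma$ has a merging chain but no near unanimity polymorphism. Then
$\Pi(\Gamma)$ is nonempty, and $\Dist(\Gamma)$ is polynomial time Turing
equivalent to $\Dlog_{\Pi(\Gamma)}$. The problem $\Reach(\Gamma)$ Turing reduces
to $\Dlog_{\Pi(\Gamma)}$, and it is at least as hard as the decisional
Diffie--Hellman problem in each characteristic from $\Pi(\Gamma)$.
\item $\Gamma$ has an edge polymorphism but no merging chain. Then
$\Reach(\Gamma)$ and $\Dist(\Gamma)$ are NP-complete.
\item $\Gamma$ has no edge polymorphism. Then $\Reach(\Gamma)$ and
$\Dist(\Gamma)$ are PSPACE-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The four cases cover all structures, and they are disjoint by
Lemma~\ref{lemSwitch}. Part (4) follows from Lemma~\ref{lemPSPACE}. In (3),
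hardness is Lemma~\ref{lemNP}. For membership in NP, guess
$k\leq\min(K,|A|^n)$ and compute $R^k$ by repeated squaring.

Parts (1) and (2) follow from Theorem~\ref{thmAlgorithm} and
Lemma~\ref{lemDlog} once we show that, in the presence of a merging chain,
$\Pi(\Gamma)$ is empty iff $\Gamma$ has a near unanimity polymorphism.

Every operation $f$ of an affine divisor is additive, because it commutes with
$x-y+z$ and is idempotent. If $f$ were a near unanimity operation, we would get
$a=f(a,\dots,a)=\sum f(0,\dots,0,a,0,\dots,0)=0$ for every $a$. So a near
unanimity polymorphism excludes affine divisors.

Conversely, let $\Pi(\Gamma)$ be empty. The proof of Lemma~\ref{lemCovers}(2)
applies to every nonempty subpower, so no subpower has a cover
$\delta\prec\gamma$ with $\gamma/\delta$ abelian. Hence $[\gamma,\gamma]=\gamma$
for all congruences $\gamma$ of subpowers, and so
$\alpha\wedge\beta=[\alpha\wedge\beta,\alpha\wedge\beta]\leq[\alpha,\beta]$. The
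commutator is thus the meet, and the meet distributes over joins. In particular,
the free algebra on three generators has a distributive congruence lattice. By
J\'onsson's theorem (see \cite{Burris}) the variety is congruence distributive,
and Proposition~\ref{propFew}(3) gives a near unanimity polymorphism.
\end{proof}

\section{Maltsev structures, reachability and the CSP}\label{secCSP}

The CSP is tractable for every structure with a Maltsev polymorphism, whether or
not there is also a majority. For reachability the majority matters.

\begin{corollary}\label{corMaltsev}
Let $\Gamma$ have a Maltsev polymorphism. If $\Gamma$ has a majority
polymorphism, then $\Dist(\Gamma)$ is solvable in polynomial time. Otherwise
$\Dist(\Gamma)$ is equivalent to $\Dlog_\Pi$ for a nonempty set $\Pi$. The first
alternative holds whenever $\Gamma$ is a Maltsev digraph.
\end{corollary}
\begin{proof}
A Maltsev polymorphism gives a merging chain. A variety with a Maltsev term and
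a near unanimity term is arithmetical, so it has a majority term \cite{Burris}.
The first two statements thus follow from Theorem~\ref{thmMain}, and the last
one from Kazda's theorem \cite{Kazda}.
\end{proof}

All four cases of Theorem~\ref{thmMain} occur already on the set $\{0,1\}$, with
a single relation whose CSP is tractable even with constants.
\begin{enumerate}
\item The relation $\neg(x\wedge y)$ has a majority polymorphism and the merging
chain
\[
w_1(u,v,x,y)=x\wedge(\neg u\vee v),\qquad
w_2(u,v,x,y)=y\wedge(x\vee(v\wedge\neg u)).
\]
Both operations preserve the relation, as each is bounded above by one of its
arguments. Reachability is solvable in polynomial time, although there is no
Maltsev polymorphism.
\item The relation $x+y=z$ over $\mathbb F_2$ gives $\Dlog_{\{2\}}$.
\item The relation $x\leq y$ has a majority polymorphism, hence an edge
polymorphism. It has no merging chain, since the operations $p_i$ would yield
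$1\leq0$. Reachability is NP-complete.
\item The Horn relation $x\wedge y\to z$ has no edge polymorphism, so
reachability is PSPACE-complete.
\end{enumerate}

A merging chain provides both an edge polymorphism and Hagemann--Mitschke terms,
and one might expect these two conditions to describe the boundary of
NP-hardness. They do not. Consider the digraph on $\{0,1,*\}$ with the edges
$(*,0)$, $(*,1)$, $(0,0)$ and $(1,1)$. Applying a merging chain to these edges
would give a walk from $0$ to $1$, so there is no merging chain. However, the
majority operation that returns $*$ on three distinct arguments is a
polymorphism. There are also Hagemann--Mitschke polymorphisms $p_1,p_2,p_3$. Let
$p_1(x,y,z)$ be $x$ if $y=z$ or $*\notin\{x,y,z\}$, and $*$ otherwise. Let $p_2$
be addition modulo $2$ on $\{0,1\}$, and $*$ as soon as some argument is $*$.
Finally, let $p_3(x,y,z)=p_1(z,y,x)$. Reachability over this digraph is
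NP-complete.

Allowing constants in formulas was only a convenience. They can be stored in
$|A|$ extra coordinates, which are set in $s$ and $t$ and copied along every
edge. So Theorem~\ref{thmMain} also holds for primitive positive formulas over
$\Gamma$ itself.

\section{Conclusions and open problems}

The factorization of a Maltsev digraph to a union of cycles extends to digraphs
with a merging chain, and it can be computed even when the digraph is
exponentially large. What remains of reachability after the factorization is a
discrete logarithm problem. Without a merging chain, reachability is NP-hard.

Our classification of $\Dist(\Gamma)$ is exact up to polynomial time Turing
reductions. For $\Reach(\Gamma)$ we have left a gap in case (2) of
Theorem~\ref{thmMain}. Can discrete logarithms be computed from reachability
alone, with no bound on the length of the walk?

We have not met merging chains elsewhere in the literature, and it would be
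good to describe them by a property of congruences. One may also ask for a
classification of two-player reachability games on digraphs specified by
constraints.

\end{document}
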